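\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\newtheorem{Bsp}[Def]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\HC}{HC}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\HomP}{\Hom^{\bullet}}
\newcommand{\EndP}{\End^{\bullet}}
\newcommand{\Db}[1]{\mathscr{D}^{\rm b}(#1)}
\newcommand{\stmodcat}[1]{{#1}\mbox{-}\underline{\sf mod}}
\newcommand{\cpx}[1]{{#1^{\bullet}}}
\newcommand{\opp}{^{\rm op}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}
\newcommand{\llaf}[1]{\stackrel{#1}{\longleftarrow}}

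\title{Central generators and the Auslander--Reiten conjecture on stable equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Auslander--Reiten conjecture predicts that stably equivalent algebras have the same number of non-projective simple modules. Over an algebraically closed field of any characteristic, it is proved whenever one of the two algebras is commutative, and more generally whenever one of them has a central generator, that is, a loop at every vertex such that the sum of these loops is central. Nothing is assumed about the other algebra or about the equivalence. For self-injective algebras with a central generator, stable equivalences of Morita type are shown to preserve, up to semisimple blocks, the centre and the congruence class of the Cartan matrix, although they need not lift to derived equivalences. As a consequence, an algebra which is stably equivalent of Morita type to a commutative algebra is Morita equivalent to it, up to semisimple blocks.
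\end{abstract}

\tableofcontents

\section{Introduction}

Stable equivalences occur throughout representation theory. They relate blocks of finite groups to blocks of local subgroups (see \cite{Broue}), they are induced by derived equivalences of self-injective algebras (see \cite{Rickard89b}), and they arise from elementary operations on quivers (see \cite{MV80}). The basic open problem about them is the Auslander--Reiten conjecture \cite[Conjecture (5), p.~409]{ARS}: \emph{stably equivalent algebras have the same number of non-projective simple modules}. (It is unrelated to the conjecture on self-extensions which bears the same name.) Mart\'inez-Villa \cite{MV90} reduced it to the Frobenius parts of algebras, and hence to self-injective algebras. Hu and Xi showed that stable equivalences of Morita type lift to derived equivalences if the Frobenius part is representation-finite \cite{HuXi18}, and they studied the behaviour of Frobenius parts under derived equivalences by means of Milnor squares \cite{HuXi17}. For Frobenius parts of wild type such lifts do not exist in general. This leads to the question of whether the invariants which a derived equivalence would preserve can be recovered without one.

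The conjecture is known for representation-finite algebras \cite{MV85}, special biserial algebras \cite{Pogorzaly, AZ}, group algebras of $p$-groups \cite{Linckelmann, KL}, centralizer matrix algebras \cite{LiXi} and quadratic monomial algebras \cite{ChenXing}, among others. For stable equivalences of Morita type it is equivalent to the invariance of the dimension of the Hochschild homology in degree zero \cite{LZZ}. As far as we know, it has been open for commutative algebras, even for stable equivalences of Morita type.

In this paper, we prove the conjecture whenever one of the two algebras has a \emph{central generator} (see Theorem \ref{TheoAR}). This is a central element of the radical which lies outside the square of the radical at every vertex. All commutative algebras have one, and so do all algebras $\Lambda[x]/(x^m)$ with $\Lambda$ arbitrary and $m\ge 2$. No grading, deformation or classification of modules is required of the algebra. For a self-injective algebra with a central generator and without semisimple blocks we prove more: stable equivalences of Morita type preserve its centre and the congruence class of its Cartan matrix (see Theorem \ref{TheoMain}). For arbitrary algebras they preserve the stable centre \cite{Broue} and the absolute value of the Cartan determinant \cite{Xi08}, but not the centre \cite{BZ}. It follows that a commutative algebra is determined, up to Morita equivalence and semisimple blocks, by its class under stable equivalences of Morita type (see Corollary \ref{CorComm}). We do not settle the conjecture for algebras without central generators.

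The idea is the following. The stable category loses the rank of the Grothendieck group because projective modules have non-zero classes. The Koszul complex of a central element on a projective module, on the other hand, has class zero. So we make a stable equivalence compatible with Koszul complexes. The main step is to equip the complete resolution of the bimodule with a homotopy of square zero between a central element acting on the left and one acting on the right. Homotopies of this kind on resolutions over commutative local rings go back to Shamash \cite{Shamash} (see also \cite[Section 2.2]{Avramov}).

In Section \ref{sect2}, we fix notation, recall the reduction to self-injective algebras, and explain how to pass from arbitrary stable equivalences to those of Morita type. We also collect some facts on mixed complexes.

In Section \ref{sect3}, we state the main results, construct the homotopy, and use it to compare Grothendieck groups and centres. We then specialize to commutative algebras.

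In Section \ref{sect4}, we exhibit central generators in tensor products, in algebras obtained by the socle identifications of \cite{HuXi17}, and in blocks of group algebras. An example shows that the stable equivalences in question need not lift to derived equivalences.

\section{Preliminaries}\label{sect2}

In this section, we recall the known results on which we rely, and prepare two tools for Section \ref{sect3}.

\subsection{Stable equivalences}

Throughout, $k$ is an algebraically closed field, algebras are finite-dimensional over $k$, and modules are finitely generated left modules. Maps are composed from right to left. We write $Z(A)$ for the centre of an algebra $A$, $C_A$ for its Cartan matrix, and $\ell(A)$ for the number of isomorphism classes of simple $A$-modules. Two algebras $A$ and $B$ are \emph{stably equivalent} if their stable module categories $\stmodcat{A}$ and $\stmodcat{B}$ are equivalent. A bimodule ${}_BN_A$ \emph{defines a stable equivalence of Morita type} if there is a bimodule ${}_AM_B$ such that $M$ and $N$ are projective on either side and
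$$M\otimes_BN\simeq A\oplus P,\qquad N\otimes_AM\simeq B\oplus Q$$
as bimodules, where $P$ and $Q$ are projective bimodules.

\begin{Lem}\label{LemMorita}
$(1)$ {\rm\cite{Liu}} Let $A$ and $B$ be stably equivalent of Morita type and without semisimple blocks. Then their blocks correspond bijectively in such a way that corresponding blocks are stably equivalent of Morita type. If $A$ is self-injective, then so is $B$.

$(2)$ {\rm\cite[Theorem 3.2]{Rickard98}} Let $A$ and $B$ be self-injective, and let ${}_BN_A$ be projective on either side. If $N\otimes_A-$ induces an equivalence $\stmodcat{A}\ra\stmodcat{B}$, then $N$ defines a stable equivalence of Morita type.
\end{Lem}

A projective module is \emph{$\nu$-stably projective} if its images under all powers of the Nakayama functor $\nu$ are projective. Such modules are injective. If $Af$ is the direct sum of the indecomposable ones, then the self-injective algebra $fAf$ is the \emph{Frobenius part} of $A$. If $A$ is given by a quiver with relations, then a \emph{node} is a vertex, neither a sink nor a source, such that all paths of length two passing through it vanish in $A$. \emph{Splitting} a node means replacing it by a sink, which receives its incoming arrows, and a source, which emits its outgoing arrows.

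\begin{Lem}\label{LemMV}
$(1)$ {\rm\cite[Theorem 2.10]{MV80}} The algebra $A'$ obtained from $A$ by splitting all nodes has no nodes and is stably equivalent to $A$.

$(2)$ {\rm\cite[Section 2]{MV90}} Let $A$ and $B$ be stably equivalent algebras with neither nodes nor semisimple blocks. Then their Frobenius parts are stably equivalent. If the Frobenius parts have the same number of non-projective simple modules, then so have $A$ and $B$.
\end{Lem}

By construction, $A$ and $A'$ in (1) have the same number of non-projective simple modules, and $fA'f\simeq fAf$ if $f$ is a sum of idempotents at vertices which are not nodes.

Let $A$ be self-injective. We identify $\stmodcat{A}$ with the homotopy category of acyclic complexes of projective modules, a complex corresponding to the cokernel of its differential $d^{-1}$. We also identify it with the quotient of $\Db{A}$ by the perfect complexes (see \cite{Buchweitz, Rickard89b}). Every module without projective summands has a \emph{minimal complete resolution}, that is, a corresponding acyclic complex whose differentials are radical maps.

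\subsection{Simple-minded systems}

Let $A$ be self-injective. Indecomposable non-projective modules $X_1,\dots,X_r$ form a \emph{simple-minded system} if $\dim_k\sHom_A(X_i,X_j)=\delta_{ij}$ and if every module, after adding a suitable projective summand, has a finite filtration with factors among the $X_i$. By \cite[Theorem 3.2 and Corollary 2.8]{KL}, any equivalence $\stmodcat{B}\ra\stmodcat{A}$ sends the non-projective simple $B$-modules to a simple-minded system.

The converse was raised as a problem in \cite{CKL}. Fushimi \cite{Fushimi} has proved a reconstruction theorem of this kind for algebraic triangulated categories, in terms of dg algebras. We need a version with a bimodule and include an elementary proof, without claiming the statement as new. The proof uses noncommutative deformations in the sense of Laudal \cite{Laudal}.

\begin{Prop}\label{PropSMS}
Let $X_1,\dots,X_r$ be a simple-minded system over a self-injective algebra $A$. Then there are a self-injective algebra $\Gamma$, with exactly $r$ simple modules $S_1,\dots,S_r$, and a bimodule ${}_AM_\Gamma$ defining a stable equivalence of Morita type, such that $M\otimes_\Gamma S_i\simeq X_i$ for all $i$.
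\end{Prop}

{\it Proof.} Let $\Sigma=ke_1\times\cdots\times ke_r$, and regard $X=\bigoplus_iX_i$ as an $A$-$\Sigma$-bimodule with $Xe_i=X_i$. For an algebra of the form $\Gamma=\Sigma\oplus\rad(\Gamma)$, put
$$\Gamma(X):=\End_{\Gamma\opp}(X\otimes_\Sigma\Gamma)=\bigoplus_{i,j}\Hom_k(X_j,X_i)\otimes_ke_i\Gamma e_j.$$
A \emph{deformation} over $\Gamma$ is an algebra homomorphism $\rho:A\ra\Gamma(X)$ which reduces, modulo $\rad(\Gamma)$, to the given action $\rho_0$ of $A$ on $X$. It makes $X\otimes_\Sigma\Gamma$ an $A$-$\Gamma$-bimodule $M_\rho$, which is projective over $\Gamma$ and satisfies $M_\rho\otimes_\Gamma S_i\simeq X_i$.

Apply the filtration property to the syzygy $\Omega X_i$. This gives a projective module $Y_i$ with a filtration by $X_1,\dots,X_r$ whose top factor is $X_i$. After splitting the filtration $k$-linearly, we have $Y_i=X\otimes_\Sigma V_i$ for a $\Sigma$-module $V_i$ with a composition series whose top factor is $S_i$. Let $V=\bigoplus_iV_i$. Let $\mathfrak n\subseteq\bigoplus_i\End_k(V_i)$ consist of the maps which send each term of these composition series into the next smaller one. Then $\Sigma\oplus\mathfrak n$ is a subalgebra of $\End_k(V)$, and the action of $A$ on $\bigoplus_iY_i$ is a deformation over it.

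Hence there are pairs $(\Gamma,\rho)$, consisting of a subalgebra $\Sigma\subseteq\Gamma\subseteq\Sigma\oplus\mathfrak n$ and a deformation over $\Gamma$, such that $M_\rho\otimes_\Gamma V$ is a projective $A$-module. Choose one with $\dim_k\Gamma$ minimal. Put $M=M_\rho$ and $\Phi=M\otimes_\Gamma-$.

We claim that $\Phi$ is injective on $\Ext^1_\Gamma(S_j,S_i)$. A non-zero element of this space is a linear form $\delta$ on $e_i(\rad(\Gamma)/\rad^2(\Gamma))e_j$. Extend it to $\Gamma$ by zero on $\Sigma$ and on the other components. Its image in $\Ext^1_A(X_j,X_i)$ is represented by the derivation $(1\otimes\delta)\rho:A\ra\Hom_k(X_j,X_i)$. Suppose that this derivation is inner, say equal to $x\mapsto\rho_0(x)f-f\rho_0(x)$. Pick $\gamma\in e_i\rad(\Gamma)e_j$ with $\delta(\gamma)=1$, and put $g=1+f\otimes\gamma$ and $\rho'=g\rho g^{-1}$. Then $(1\otimes\delta)\rho'=0$, so $\rho'$ is a deformation over the proper subalgebra $\Ker(\delta)$. The actions of $A$ on $X\otimes_\Sigma V$ through $\rho$ and $\rho'$ are conjugate. This contradicts minimality and proves the claim.

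It follows that, for all $\Gamma$-modules $W$ and $W'$,
\begin{align*}
&\Hom_\Gamma(W,W')\lra\sHom_A(\Phi W,\Phi W')\quad\mbox{is surjective, and}\\
&\Ext^1_\Gamma(W,W')\lra\Ext^1_A(\Phi W,\Phi W')\quad\mbox{is injective.}
\end{align*}
Indeed, both statements hold for simple modules. Taken together, they pass to extensions in either variable by the four lemma, since the long sequences in $\sHom_A$ and $\Ext^1_A$ are exact over a self-injective algebra.

As $\Phi V$ is projective and injective, so is $V$. Since $V$ maps onto every $S_i$, it is a projective generator. Thus $\Gamma$ is self-injective, and $M=\Phi\Gamma$ is projective over $A$. So $\Phi$ induces a full triangle functor $\stmodcat{\Gamma}\ra\stmodcat{A}$. It is faithful because $\sHom_\Gamma(W,W')\simeq\Ext^1_\Gamma(W,\Omega W')$. It is dense because its essential image is closed under extensions and contains all $X_i$. Now Lemma \ref{LemMorita}(2) applies. $\square$

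\subsection{Mixed complexes}

Differentials have degree $1$, and $[x,y]=xy-(-1)^{|x||y|}yx$ is the graded commutator. Let $\Lambda$ be an algebra and $w\in Z(\Lambda)$. A \emph{$w$-complex} is a complex $(Y,d)$ of $\Lambda$-modules with a $\Lambda$-linear map $h$ of degree $-1$ such that
$$h^2=0\quad\mbox{and}\quad[d,h]=w.$$
A \emph{mixed complex} is a $0$-complex of vector spaces, which may be infinite-dimensional (see \cite{Kassel}). Mixed complexes are the dg modules over an exterior algebra on one generator. So inverting the morphisms which are quasi-isomorphisms for $d$ gives a triangulated category, their \emph{derived category}. If $Y$ and $Y'$ are $w$-complexes for the same $w$, then the total Hom-complex $\HomP_\Lambda(Y,Y')$ is a mixed complex with the operators $[d,-]$ and $[h,-]$.

Let $C$ be a mixed complex and $v$ a variable of degree $2$. We write $H^i(C)$ for the cohomology of $(C,d)$. We write $\HC^i(C)$ for the cohomology of the complex $C[[v]]$, whose $i$-th term is $\prod_{j\ge0}C^{i-2j}v^j$ and whose differential is $d+vh$. The functor $C\mapsto C[[v]]$ is exact, and there is a long exact sequence
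$$(*)\qquad\cdots\lra H^{i-1}(C)\lra\HC^{i-2}(C)\lraf{v}\HC^i(C)\lra H^i(C)\lra\HC^{i-1}(C)\lra\cdots.$$
We say that $C$ is \emph{$v$-nilpotent} if some power of $v$ annihilates $\HC^i(C)$ for all $i$.

\begin{Lem}\label{LemMixed}
Let $C$ be a mixed complex and $m$ an integer.

$(1)$ If $H^i(C)=0$ for all $i\le m$, then $\HC^i(C)=0$ for all $i\le m$. In particular, the groups $\HC^i$ and the operator $v$ are defined on the derived category of mixed complexes.

$(2)$ If $C$ is $v$-nilpotent and $H^i(C)=0$ for all $i>m$, then $\HC^i(C)=0$ for all $i\ge m$.

$(3)$ If $C$ is $v$-nilpotent and $\bigoplus_iH^i(C)$ is finite-dimensional, then $\sum_i(-1)^i\dim_kH^i(C)=0$.

$(4)$ Let $Y$ and $Y'$ be $w$-complexes over $\Lambda$. Suppose that $Y'$ has a $\Lambda$-linear endomorphism $\zeta$ of degree $1$ such that $[h,\zeta]=1$ and $[d,\zeta]$ is nilpotent. Then $\HomP_\Lambda(Y,Y')$ is $v$-nilpotent.
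\end{Lem}

{\it Proof.} (1) The first non-zero coefficient of a cycle $\sum_jc_jv^j$ of degree $i\le m$ is a cycle for $d$. It is therefore a boundary for $d$, and can be removed by subtracting a boundary for $d+vh$. This process converges $v$-adically. For the last assertion, apply this to the cone of a quasi-isomorphism.

(2) By $(*)$, the map $v:\HC^i(C)\ra\HC^{i+2}(C)$ is injective for all $i\ge m$.

(3) By (1), (2) and $(*)$, the space $\bigoplus_i\HC^i(C)$ is finite-dimensional. In the alternating sum of the dimensions in $(*)$, the terms $\HC^i(C)$ cancel.

(4) Put $\varphi=[d,\zeta]$. If $f$ is a cycle of $\HomP_\Lambda(Y,Y')[[v]]$, then the boundary of $\zeta f$ is $\varphi f+vf$. So $\varphi f$ is a cycle cohomologous to $-vf$. By induction, $v^nf$ is cohomologous to $(-\varphi)^nf$, which is zero once $\varphi^n=0$. $\square$

\section{Stable equivalences for algebras with a central generator}\label{sect3}

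In this section, we state and prove the main results, and then turn to commutative algebras.

\subsection{General results}

\begin{Def}{\rm
A \emph{central generator} of an algebra $A$ is an element $z\in Z(A)\cap\rad(A)$ such that $ze\notin\rad^2(A)$ for every primitive idempotent $e$ which does not belong to a semisimple block.}
\end{Def}

Let $S$ be the top of $Ae$ and $z\in Z(A)\cap\rad(A)$. Then $ze\notin\rad^2(A)$ if and only if there is an exact sequence
$$(\star)\qquad 0\lra S\lraf{\iota}E\lraf{\pi}S\lra0\qquad\mbox{such that $z$ acts on $E$ as $\iota\pi$.}$$
Indeed, if $ze\notin\rad^2(A)$, then $ze$ generates a copy of $S$ in $\rad(A)e/\rad^2(A)e$, and we obtain $E$ by factoring a complement of this copy out of $Ae/\rad^2(A)e$. If $ze\in\rad^2(A)$, then $zE=AzeE=0$ for every self-extension $E$ of $S$. In particular, having a central generator is a Morita invariant, and it passes to blocks.

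The main results of this paper are the following two theorems.

\begin{Theo}\label{TheoAR}
Let $A$ and $B$ be stably equivalent algebras. Suppose that $A$ has a central generator, or that $A$ has no nodes and its Frobenius part has a central generator. Then $A$ and $B$ have the same number of non-projective simple modules.
\end{Theo}

\begin{Theo}\label{TheoMain}
Let $A$ and $B$ be self-injective algebras without semisimple blocks which are stably equivalent of Morita type. If $A$ has a central generator, then

$(1)$ $\ell(A)=\ell(B)$, and $C_A=U^{\rm t}C_BU$ for a matrix $U$ which is invertible over $\mathbb Z$;

$(2)$ $Z(A)\simeq Z(B)$ as $k$-algebras.
\end{Theo}

We first prove Theorem \ref{TheoMain}. By Lemma \ref{LemMorita}(1), we may assume that $A$ and $B$ are basic and indecomposable. Suppose that $\Omega S\simeq S$ for a simple $A$-module $S$. Then the projective cover of $S$ has length two and is also the injective hull of $S$, so $A\simeq k[x]/(x^2)$. In this case $B$ has only one indecomposable non-projective module, whence $B\simeq k[x]/(x^2)$, and there is nothing to prove. So we assume that
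$$\Omega S\not\simeq S\quad\mbox{for all simple $A$-modules $S$.}$$

Let ${}_BN_A$ and ${}_AM_B$ define the stable equivalence, and put $\Lambda=B\otimes_kA\opp$. This algebra is self-injective. We may delete the projective summands of the $\Lambda$-module $N$. Let $(\cpx{N},d)$ be its minimal complete resolution. As a complex of left $B$-modules, or of right $A$-modules, $\cpx{N}$ is split exact. Thus, for a simple $A$-module $S$, the complex $\cpx{N}\otimes_AS$ is a complete resolution of $N\otimes_AS$. It is minimal because $\rad(\Lambda)=\rad(B)\otimes_kA\opp+B\otimes_k\rad(A\opp)$. Since $N\otimes_A-$ is a stable equivalence,
$$(\dagger)\qquad H^0\big(\HomP_B(\cpx{N}\otimes_AS,\cpx{N}\otimes_AS')\big)\simeq\Hom_A(S,S')$$
for all simple $A$-modules $S$ and $S'$. Elements of $Z(B)$ act on $\cpx{N}$ from the left and elements of $Z(A)$ from the right. We regard both as central elements of $\Lambda$.

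For an $A$-bimodule $L$, put $Z(L)=\{c\in L\mid xc=cx\mbox{ for all }x\in A\}$. Each $c\in Z(L)$ gives a chain map $c_*:\cpx{N}\ra\cpx{N}\otimes_AL$, $n\mapsto n\otimes c$, of complexes of $\Lambda$-modules.

\begin{Lem}\label{LemCentral}
Let $0\ra L'\ra L\ra L''\ra0$ be an exact sequence of $A$-bimodules and $c\in Z(L'')$. If $c_*$ lifts, up to homotopy, to a chain map $\cpx{N}\ra\cpx{N}\otimes_AL$, then $c$ lifts to an element of $Z(L)$.
\end{Lem}

{\it Proof.} Null-homotopic maps lift because the terms of $\cpx{N}$ are projective. So $c_*$ itself lifts. Taking cokernels of $d^{-1}$, we see that the map $N\ra N\otimes_AL''$ given by $c$ lifts to $N\otimes_AL$. Let $\eta$ be the pullback of the given sequence along the bimodule map $A\ra L''$ with $1\mapsto c$. We have shown that $N\otimes_A\eta$ splits. Then $M\otimes_BN\otimes_A\eta$ splits, and so does its direct summand $\eta$. $\square$

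\medskip
The next lemma is the only place where the central generator is used.

\begin{Lem}\label{LemFibre}
There is an element $b\in Z(B)\cap\rad(B)$ with the following property. For every simple $A$-module $S$, the complex $\cpx{N}\otimes_AS$ has $B$-linear endomorphisms $h$ of degree $-1$ and $\xi$ of degree $1$ such that
$$[d,h]=b,\qquad h^2=0,\qquad[d,\xi]=0,\qquad[h,\xi]=1.$$
\end{Lem}

{\it Proof.} Let $z$ be a central generator of $A$. The functor $-\otimes_BN$ is an equivalence between the stable categories of those bimodules which are projective on either side. Hence the endomorphism $z$ of $N$ is stably equal to the multiplication by some $b\in Z(B)$. So there is a $\Lambda$-linear map $h_0$ of degree $-1$ on $\cpx{N}$ with $[d,h_0]=b-z$. Since $d$ is radical and $z\in\rad(A)$, the element $b$ annihilates the top of the $\Lambda$-module $N^0$. As $Z(B)$ is local, $b\in\rad(B)$.

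Fix $S$, put $Y=\cpx{N}\otimes_AS$, and let $h=h_0\otimes1$ on $Y$. Then $[d,h]=b$. The sequence $(\star)$ gives a degreewise split exact sequence $0\ra Y\ra\cpx{N}\otimes_AE\ra Y\ra0$ of complexes of $B$-modules. With respect to a splitting, the maps $d\otimes1$, $h_0\otimes1$ and $z$ on the middle term have the forms
$$\begin{bmatrix}d&-\xi\\0&d\end{bmatrix},\qquad\begin{bmatrix}h&\sigma\\0&h\end{bmatrix},\qquad\begin{bmatrix}0&1\\0&0\end{bmatrix}.$$
The upper right entries of the equations $d^2=0$ and $[d,h_0]=b-z$ give
$$[d,\xi]=0\quad\mbox{and}\quad[h,\xi]=1+[d,\sigma].$$

Let $J$ be the ideal of the graded algebra $\EndP_B(Y)$ formed by the maps with image in $\rad(B)Y$. It is nilpotent. It contains $d$, and hence all null-homotopic maps. Thus $h$ satisfies
$$(\ddagger)\qquad[d,h]=b\quad\mbox{and}\quad u:=[h,\xi]\in1+J.$$

We now improve an arbitrary $h$ satisfying $(\ddagger)$. The map $\theta=h^2$ commutes with $h$ and with $d$. Therefore $\xi\theta\xi$ and $\xi\xi\theta$ are chain endomorphisms of $Y$ of degree $0$. By $(\dagger)$, each of them is either null-homotopic or a homotopy equivalence. In the latter case $\xi$ would be a split epimorphism $Y\ra Y[1]$ between indecomposable objects of $\stmodcat{B}$, and this would give $\Omega S\simeq S$. So both maps lie in $J$. Put $h'=h-\xi\theta$. Then
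$$[d,h']=b,\qquad[h',\xi]=u-\xi\theta\xi-\xi\xi\theta\in1+J,\qquad h'^2=(1-u+\xi\theta\xi)\theta\in Jh^2.$$
Since $J$ is nilpotent, finitely many repetitions produce an $h$ with $(\ddagger)$ and $h^2=0$. For this $h$, the invertible map $u$ commutes with $d$ and with $h$. It remains to replace $\xi$ by $\xi u^{-1}$. $\square$

\medskip
These homotopies lift to the complex of bimodules, provided that the central element of $A$ is chosen along with them.

\begin{Lem}\label{LemLift}
There are an element $a\in Z(A)\cap\rad(A)$ and $\Lambda$-linear endomorphisms $h$ and $\zeta$ of $\cpx{N}$, of degrees $-1$ and $1$ respectively, such that
$$[d,h]=b-a,\qquad h^2=0,\qquad[h,\zeta]=1.$$
Moreover, $[d,\zeta]$ is nilpotent.
\end{Lem}

{\it Proof.} Let $S_1,\dots,S_n$ be the simple $A$-modules, with primitive idempotents $e_1,\dots,e_n$. Put $Y_i=\cpx{N}\otimes_AS_i$, and let $h_i$ and $\xi_i$ be the maps on $Y_i$ given by Lemma \ref{LemFibre}. Choose ideals $\rad(A)=I_0\supset I_1\supset\cdots\supset I_t=0$ with one-dimensional successive quotients. Put $A_r=A/I_r$ and $\mathcal E_r=\EndP_\Lambda(\cpx{N}\otimes_AA_r)$. Thus $\cpx{N}\otimes_AA_0=\bigoplus_iY_i$.

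By induction on $r$, we construct $a_r\in Z(A_r)\cap\rad(A_r)$ and a lift $h\in\mathcal E_r$ of $\bigoplus_ih_i$ such that $h^2=0$ and $[d,h]=b-a_r$. For $r=0$ we take $a_0=0$. Suppose that this has been done for some $r<t$, and put $L=I_r/I_{r+1}$. Then $L=e_iLe_j$ for some $i$ and $j$, and $\rad(A)$ annihilates $L$ on both sides.

The terms of $\cpx{N}$ are projective, so the map $\mathcal E_{r+1}\ra\mathcal E_r$ is surjective. Its kernel is
$$K=\HomP_\Lambda(\cpx{N},\cpx{N}\otimes_AL)\simeq\HomP_B(Y_j,Y_i).$$
We have $K^2=0$, and both actions of $\mathcal E_{r+1}$ on $K$ factor through $\mathcal E_0$. Consider the operators $D=[d,-]$ and $H=[h,-]$ on $K$, where $h$ is any lift of $\bigoplus_lh_l$. With $\xi=\xi_i$, they satisfy
$$D^2=H^2=DH+HD=0,\qquad D(\xi x)=-\xi Dx,\qquad H(\xi x)=x-\xi Hx\qquad(x\in K).$$

The endomorphism $a_r$ of $\cpx{N}\otimes_AA_r$ is homotopic to $b$, and $b$ also acts on $\cpx{N}\otimes_AA_{r+1}$. So, by Lemma \ref{LemCentral}, $a_r$ lifts to some $a_{r+1}\in Z(A_{r+1})$. Lift $h$ to an element of $\mathcal E_{r+1}$ of degree $-1$, again denoted by $h$. Then $h^2\in K$ and $H(h^2)=0$. Hence
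$$(h-\xi h^2)^2=h^2-H(\xi h^2)=0,$$
and we may assume $h^2=0$.

Now $o:=[d,h]-b+a_{r+1}$ lies in $K$, has degree $0$, and satisfies $Do=Ho=0$. By $(\dagger)$, the group $H^0(K)$ is zero if $i\ne j$. If $i=j$, it is spanned by the multiplication by a non-zero element of $L$, and this element is central in $A_{r+1}$. So, after changing $a_{r+1}$ by a central element of $L$, we have $o=Dx$ for some $x\in K$ of degree $-1$, and still $Ho=0$. Put $x'=H(\xi x)=x-\xi Hx$. Then
$$Hx'=0\quad\mbox{and}\quad Dx'=Dx+\xi DHx=o-\xi Ho=o.$$
Therefore $(h-x')^2=0$ and $[d,h-x']=b-a_{r+1}$. This completes the induction, and we take $a=a_t$.

Let $\zeta_0\in\mathcal E_t$ be a lift of $\bigoplus_i\xi_i$ of degree $1$. Then $u=[h,\zeta_0]$ commutes with $h$, since $h^2=0$. It is invertible, since it maps to $1\in\mathcal E_0$ and the kernel of $\mathcal E_t\ra\mathcal E_0$ is nilpotent. So $\zeta=\zeta_0u^{-1}$ satisfies $[h,\zeta]=1$. Finally, $[d,\zeta]$ has its image in $\rad(\Lambda)\cpx{N}$, and is therefore nilpotent. $\square$

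\medskip
From now on we use only the conclusion of Lemma \ref{LemLift}. It is symmetric in the two algebras, because $N$ can be viewed as an $A\opp$-$B\opp$-bimodule and $(h,\zeta)$ can be replaced by $(-h,-\zeta)$. Thus everything proved below for $A$ has a counterpart for $B\opp$.

The map $h\zeta$ is an idempotent with the same image as $h$. So $h(N^1)$ is a direct summand of $N^0$. The graded submodule
$$N^+:=h(N^1)\oplus\bigoplus_{i\ge1}N^i$$
is stable under $d$, $h$ and $\zeta$. These three maps therefore act on
$$\cpx{T}:=\cpx{N}/N^+,$$
which is a complex of projective bimodules, bounded above. There is a triangle
$$h(N^1)\lra N\lra\cpx{T}\lra h(N^1)[1]$$
in $\Db{\Lambda}$. In particular, $\cpx{T}$ is perfect on either side. Thus we have adjoint functors
$$F=\cpx{T}\otimes^{\mathbb L}_A-:\Db{A}\lra\Db{B},\qquad G=\mathbb R\!\Hom_B(\cpx{T},-):\Db{B}\lra\Db{A}.$$
Both preserve perfect complexes, as $A$ and $B$ are self-injective. Since $h(N^1)$ is a projective bimodule, $F$ induces the same functor $\stmodcat{A}\ra\stmodcat{B}$ as $N\otimes_A-$. This is an equivalence, so the unit of the adjunction becomes invertible in $\stmodcat{A}$. For a simple $A$-module $S'$, we thus obtain a triangle
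$$S'\lra GFS'\lra W_{S'}\lra S'[1]\qquad\mbox{with $W_{S'}$ perfect.}$$

\begin{Lem}\label{LemKey}
Let $S$ and $S'$ be simple $A$-modules, and let $C$ be the mixed complex $\HomP_B(\cpx{N}\otimes_AS,\cpx{N}\otimes_AS')$. Then

$(1)$ $\sum_i(-1)^i\dim_k\Hom_{\Db{A}}(S,W_{S'}[i])=0$;

$(2)$ $\HC^{-1}(C)=0$, and the map $\HC^0(C)\ra H^0(C)$ is bijective.
\end{Lem}

{\it Proof.} The $a$-complexes over $A$ are the dg modules over the Koszul algebra $A\oplus A\varepsilon$, where $\varepsilon$ has degree $-1$, $\varepsilon^2=0$ and $d\varepsilon=a$. Since $aS=0$, the module $S$ is an $a$-complex concentrated in degree $0$, and the same holds for $S'$. Let $\cpx{P}\ra S$ be a semi-free resolution over the Koszul algebra, concentrated in degrees $\le0$. It is a morphism of $a$-complexes, and at the same time a projective resolution of the $A$-module $S$.

The tensor product over $A$ of a $(b-a)$-complex of bimodules and an $a$-complex is a $b$-complex over $B$, with the operator $h\otimes1+1\otimes h$ and the usual signs. So we have morphisms of mixed complexes
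\begin{align*}
C_0:=\HomP_A(\cpx{P},S')&\lra\HomP_B(\cpx{T}\otimes_A\cpx{P},\cpx{T}\otimes_AS')\llaf{\simeq}\HomP_B(\cpx{T}\otimes_AS,\cpx{T}\otimes_AS')=:C_1,\\
C_1&\lra\HomP_B(\cpx{N}\otimes_AS,\cpx{T}\otimes_AS')\llaf{\simeq}C.
\end{align*}
The first arrow sends $f$ to $1\otimes f$. The others are induced by $\cpx{P}\ra S$ and $\cpx{N}\ra\cpx{T}$. The arrows marked $\simeq$ are quasi-isomorphisms. For the upper one, $\cpx{T}\otimes_A\cpx{P}\ra\cpx{T}\otimes_AS$ is a quasi-isomorphism between complexes of projective modules which are bounded above, and hence a homotopy equivalence. The lower one is surjective with kernel $\HomP_B(\cpx{N}\otimes_AS,N^+\otimes_AS')$. This kernel is acyclic, because $\cpx{N}\otimes_AS$ is acyclic and $N^+\otimes_AS'$ is a complex of injective modules, bounded below.

Let $\tau C$ be the truncation $\cdots\ra C^{-2}\ra\Ker(C^{-1}\ra C^0)\ra0$. It is a mixed subcomplex of $C$, since $[h,-]$ lowers degrees. In the derived category of mixed complexes we obtain morphisms
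$$C_0\lraf{\alpha}C_1\lraf{\beta}C\lraf{\gamma}C/\tau C.$$
On the $i$-th cohomology, $\alpha$ and $\beta$ induce the maps
$$\Hom_{\Db{A}}(S,S'[i])\lra\Hom_{\Db{B}}(FS,FS'[i])\lra\Hom_{\stmodcat{B}}(FS,FS'[i])$$
given by $F$ and by the quotient functor. As $S$ and $S'$ are simple and non-projective, the map $\Hom_{\Db{A}}(S,S'[i])\ra\Hom_{\stmodcat{A}}(S,S'[i])$ is bijective for $i\ge0$. Since $F$ induces a stable equivalence, $H^i(\beta\alpha)$ is bijective for $i\ge0$. For $i<0$, both $C_0$ and $C/\tau C$ have zero cohomology. Hence $\gamma\beta\alpha$ is an isomorphism, and in the derived category of mixed complexes
$$C_1\simeq C_0\oplus{\rm cone}(\alpha)\qquad\mbox{and}\qquad C\simeq C_0\oplus\tau C.$$
By Lemmas \ref{LemLift} and \ref{LemMixed}(4), the mixed complexes $C_1$ and $C$ are $v$-nilpotent. So their summands ${\rm cone}(\alpha)$ and $\tau C$ are $v$-nilpotent, too.

By adjunction, the injective map $H^i(\alpha)$ is the one induced by the unit $S'\ra GFS'$. Therefore
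$$H^i({\rm cone}(\alpha))\simeq\Coker H^i(\alpha)\simeq\Hom_{\Db{A}}(S,W_{S'}[i]).$$
The total dimension of these spaces is finite, because $W_{S'}$ is isomorphic to a bounded complex of injective modules. Now (1) follows from Lemma \ref{LemMixed}(3).

By Lemma \ref{LemMixed}(2), $\HC^i(\tau C)=0$ for $i\ge-1$. By Lemma \ref{LemMixed}(1), $\HC^i(C_0)=0$ for $i<0$, so that $\HC^0(C_0)\ra H^0(C_0)$ is bijective by $(*)$. This proves (2). $\square$

\medskip
{\bf Proof of Theorem \ref{TheoMain}.} (1) Let $f$ and $g$ be the maps induced by $F$ and $G$ on the Grothendieck groups of the bounded derived categories. These groups are free of ranks $\ell(A)$ and $\ell(B)$. Write $W_{S'}$ as a bounded complex of injective modules. The sum in Lemma \ref{LemKey}(1) is the alternating sum of the multiplicities of the injective hull of $S$ in its terms. It vanishes for all $S$, so the class of $W_{S'}$ is zero. This holds for all $S'$, so $gf$ is the identity and $\ell(A)\le\ell(B)$. By symmetry, $\ell(B\opp)\le\ell(A\opp)$. Hence $\ell(A)=\ell(B)$.

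For a perfect complex $X$ and any $X'$ in the bounded derived category, put $\langle X,X'\rangle=\sum_i(-1)^i\dim_k\Hom(X,X'[i])$. For fixed $X$ this depends only on the class of $X'$. Thus
$$\langle FX,FX'\rangle=\langle X,GFX'\rangle=\langle X,X'\rangle.$$
Let $U$ be the square matrix of the map induced by $F$ on the Grothendieck groups of perfect complexes, in the bases of indecomposable projective modules. Let $U'$ be the matrix of $f$ in the bases of simple modules. Taking $X$ projective and $X'$ simple, we get $U^{\rm t}U'=1$, so $U$ is invertible over $\mathbb Z$. Taking both projective, we get $U^{\rm t}C_BU=C_A$.

(2) The operators $[d,-]$ and $[h,-]$ are derivations of $\EndP_\Lambda(\cpx{N})$. Hence $R:=\HC^0(\EndP_\Lambda(\cpx{N}))$ is a $k$-algebra. Central elements commute with $d$ and $h$, so there are algebra homomorphisms
$$Z(A)\lra R\longleftarrow Z(B).$$
By symmetry, it suffices to show that the first one is bijective.

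Let $L$ be a subquotient of the bimodule $A$. Then $a$ acts in the same way on both sides of $L$. So $\cpx{N}\otimes_AL$ is a $(b-a)$-complex over $\Lambda$, and $C(L):=\HomP_\Lambda(\cpx{N},\cpx{N}\otimes_AL)$ is a mixed complex. The functor $L\mapsto C(L)$ is exact. We show, by induction on $\dim_kL$, that $\HC^{-1}(C(L))=0$ and that the map
$$\kappa_L:Z(L)\lra\HC^0(C(L)),\qquad c\mapsto c_*,$$
is bijective. The case $L=A$ is what we need.

If $L$ is simple, then $L\simeq\Hom_k(S,S')$ for simple modules $S$ and $S'$. In this case $Z(L)=\Hom_A(S,S')$, and $C(L)$ is the mixed complex of Lemma \ref{LemKey}. Both assertions follow from Lemma \ref{LemKey}(2) and $(\dagger)$.

In general, take an exact sequence $0\ra L'\ra L\ra L''\ra0$ with non-zero end terms. By induction and the long exact cohomology sequence, $\HC^{-1}(C(L))=0$, and the following commutative diagram has exact rows:
$$\begin{array}{ccccccc}
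0&\lra&Z(L')&\lra&Z(L)&\lra&Z(L'')\\
&&\big\downarrow{\scriptstyle\simeq}&&\big\downarrow{\scriptstyle\kappa_L}&&\big\downarrow{\scriptstyle\simeq}\\
0&\lra&\HC^0(C(L'))&\lra&\HC^0(C(L))&\lra&\HC^0(C(L'')).
\end{array}$$
So $\kappa_L$ is injective. Let $y\in\HC^0(C(L))$. Its image in $\HC^0(C(L''))$ is $\kappa_{L''}(c)$ for some $c\in Z(L'')$. Setting $v=0$, we see that $c_*$ lifts up to homotopy to $\cpx{N}\otimes_AL$. By Lemma \ref{LemCentral}, $c$ lifts to some $\tilde c\in Z(L)$. Then $y-\kappa_L(\tilde c)$ comes from $\HC^0(C(L'))$, and hence from $Z(L')$. Thus $\kappa_L$ is surjective. $\square$

\medskip
Together with Proposition \ref{PropSMS}, this gives the size of simple-minded systems.

\begin{Koro}\label{CorSMS}
Let $A$ be a self-injective algebra with a central generator and without semisimple blocks. Then every simple-minded system over $A$ has exactly $\ell(A)$ members.
\end{Koro}

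{\it Proof.} Let $\Gamma$ be the algebra attached to the system by Proposition \ref{PropSMS}. Its simple modules are non-projective, so it has no semisimple blocks. By Theorem \ref{TheoMain}(1), $\ell(\Gamma)=\ell(A)$. $\square$

\medskip
{\bf Proof of Theorem \ref{TheoAR}.} We may assume that $A$ and $B$ are basic and have no semisimple blocks. Let $A'$ and $B'$ be obtained from them by splitting all nodes. Let $fA'f$ be the Frobenius part of $A'$, where $f$ is a sum of vertex idempotents.

If a vertex occurs in $f$, then the projective cover and the injective hull of the corresponding simple module are both projective-injective. Since $A'$ has no semisimple blocks, such a vertex is neither a sink nor a source. So it does not come from a node of $A$, and $fA'f\simeq fAf$. If $z$ is a central generator of $A$, then $zf$ is a central generator of $fAf$, because $\rad^2(fAf)\subseteq\rad^2(A)$. Thus, under either hypothesis of the theorem, $fA'f$ has a central generator.

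By Lemma \ref{LemMV}, the Frobenius parts of $A'$ and $B'$ are stably equivalent, and it suffices to prove the theorem for them. So we may assume that $A$ is self-injective, has a central generator and has no semisimple blocks. The non-projective simple $B$-modules then correspond to a simple-minded system over $A$, and Corollary \ref{CorSMS} shows that there are $\ell(A)$ of them. $\square$

\subsection{Special case: commutative algebras}

A commutative algebra is a product of local algebras. In each factor which is not a field, choose an element of the maximal ideal outside its square. The sum of these elements is a central generator.

\begin{Koro}\label{CorComm}
Let $A$ be a commutative algebra and $B$ an arbitrary algebra.

$(1)$ If $A$ and $B$ are stably equivalent, then they have the same number of non-projective simple modules.

$(2)$ If $A$ and $B$ have no semisimple blocks and are stably equivalent of Morita type, then they are Morita equivalent.

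$(3)$ Suppose that $A$ is local and self-injective, and $A\ne k$. Then every simple-minded system over $A$ consists of a single module, and this module is the image of $k$ under a stable self-equivalence of Morita type.
\end{Koro}

{\it Proof.} (1) is a special case of Theorem \ref{TheoAR}.

(2) By Lemma \ref{LemMorita}(1), we may assume that $A$ is local and $B$ is basic. We claim that the conclusions of Theorem \ref{TheoMain} hold. If $A$ is self-injective, then so is $B$, and that theorem applies. Otherwise the Frobenius part of $A$ is zero. By \cite[Theorem 1.1]{HuXi18}, a stable equivalence of Morita type between algebras without semisimple blocks lifts to a derived equivalence if one Frobenius part is representation-finite. So $A$ and $B$ are derived equivalent, and the claim follows from \cite{Rickard89a}.

Thus $B$ is local. Congruent $1\times1$ integer matrices are equal, so $\dim_kB=\dim_kA$. Since $Z(B)\simeq A$, we get $B=Z(B)\simeq A$.

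(3) By (2), the basic algebra $\Gamma$ of Proposition \ref{PropSMS} is isomorphic to $A$. $\square$

\medskip
The analogues of (2) and (3) for group algebras of $p$-groups are due to Linckelmann \cite{Linckelmann} and to Koenig and Liu \cite[Section 3]{KL}. They rest on endotrivial modules, and hence on a tensor product of modules which a general commutative algebra does not have.

\section{Some realizations and an example}\label{sect4}

In this section, we give three sources of non-commutative algebras with a central generator, and then consider the question of lifting.

The second source is the operation of identifying socle elements, introduced in \cite[Section 4.3]{HuXi17}. Let $\Lambda$ be given by a quiver $Q$ with relations. Suppose that, for each vertex $i$, we are given an integer $m_i\ge2$ and a non-zero element $c_i\in e_i\rad(\Lambda)e_i$ which is annihilated by $\rad(\Lambda)$ on both sides. Let $\widehat\Lambda$ be obtained by adding a loop $x_i$ at each vertex $i$, with the relations
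$$x_i^{m_i}=c_i,\qquad x_i\alpha=\alpha x_i=0\quad\mbox{for all arrows $\alpha$ of $Q$.}$$
This identifies $c_i$ with a socle element of $k[x_i]/(x_i^{m_i+1})$. The construction applies to every basic symmetric algebra $\Lambda$ without semisimple blocks, and $\widehat\Lambda$ is then self-injective by \cite[Proposition 5.4]{HuXi17}.

\begin{Koro}\label{CorExamples}
Each of the following algebras $A$ has a central generator. Consequently, every algebra stably equivalent to $A$ has exactly $\ell(A)$ non-projective simple modules.

$(1)$ $A=\Lambda\otimes_kR$, where $\Lambda$ is any algebra and $R\ne k$ is a commutative local algebra.

$(2)$ $A=\widehat\Lambda$ as above.

$(3)$ $A$ is the principal block of $kG$, where $k$ has characteristic $p>0$ and $G$ is a finite group with a normal subgroup of index $p$ not containing the centre of a Sylow $p$-subgroup of $G$.
\end{Koro}

{\it Proof.} (1) Let $z$ be a central generator of $R$. Tensoring the sequence $(\star)$ for $R$ with a simple $\Lambda$-module gives a sequence $(\star)$ for $1\otimes z$.

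(2) The element $z=\sum_ix_i$ is central and lies in the radical. For each $i$, there is an algebra homomorphism $A\ra k[x]/(x^2)$ which sends $e_i$ to $1$, $x_i$ to $x$, and all other vertices and arrows to zero. So $ze_i=x_i\notin\rad^2(A)$.

(3) By assumption, there are a homomorphism $\lambda$ from $G$ to the additive group of $k$ and an element $x$ in the centre of a Sylow $p$-subgroup such that $\lambda(x)\ne0$. Let $c\in kG$ be the class sum of $x$. The size $m$ of this class is prime to $p$, and $c$ acts as $m$ on every simple $A$-module $S$. Let $E$ be the two-dimensional module on which $g\in G$ acts as $1+\lambda(g)\epsilon$, where $\epsilon\ne0=\epsilon^2$. Then $c-m$ acts on $S\otimes_kE$ as $m\lambda(x)(1\otimes\epsilon)$. So the component of $c-m$ in $A$ is a central generator.

In all three cases every simple module has a non-split self-extension, and is therefore non-projective. The last assertion follows from Theorem \ref{TheoAR}. $\square$

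\medskip
The conclusions of Theorem \ref{TheoMain} are among those of a derived equivalence. So one may ask the following.

\medskip
{\bf Question.} Does every stable equivalence of Morita type, between self-injective algebras with a central generator and without semisimple blocks, lift to a derived equivalence?

\medskip
The answer is negative, so Theorem \ref{TheoMain} cannot be obtained by lifting the given equivalence.

\begin{Bsp}{\rm
Let $k$ have characteristic $2$, and let $G$ be the central product of a dihedral group of order $8$ and a cyclic group of order $4$. The centre of $G$ has order $4$, while its Frattini subgroup has order $2$. So $kG$ has a central generator by Corollary \ref{CorExamples}(3).

The group $G$ has exactly three maximal elementary abelian subgroups, all normal and of order $4$. By \cite{Alperin}, the group of endotrivial $kG$-modules therefore has torsion-free rank $3$. Hence there is an endotrivial module $X$ which is not stably isomorphic to any $\Omega^nk$ with $n\in\mathbb Z$. The functor $X\otimes_k-$ is a stable self-equivalence of Morita type which sends $k$ to $X$. Since $kG$ is local, every tilting complex over $kG$ is a shift of a projective module \cite{RZ}. So every derived self-equivalence sends $k$ to a shift of $k$, and $X\otimes_k-$ does not lift.}
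\end{Bsp}

Finally, the central generator cannot be omitted from Theorem \ref{TheoMain}(2). For several values of $q$, the principal blocks of ${\rm PSU}(3,q)$ and of a Sylow normalizer, in the defining characteristic, are stably equivalent of Morita type but have non-isomorphic centres \cite{BZ}. Whether it can be omitted from Theorem \ref{TheoAR} is the full Auslander--Reiten conjecture over $k$, which remains open.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Alperin} J. L. Alperin, A construction of endo-permutation modules, \emph{J. Group Theory} 4 (2001), 3--10.

\bibitem{AZ} M. A. Antipov and A. O. Zvonareva, On stably biserial algebras and the Auslander--Reiten conjecture for special biserial algebras, \emph{J. Math. Sci. (N.Y.)} 240 (2019), 375--394.

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

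\bibitem{Avramov} L. L. Avramov, Infinite free resolutions, in: \emph{Six lectures on commutative algebra}, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{BZ} S. Bouc and A. Zimmermann, On a question of Rickard on tensor products of stably equivalent algebras, \emph{Exp. Math.} 26 (2017), 31--44.

\bibitem{Broue} M. Brou\'e, Equivalences of blocks of group algebras, in: \emph{Finite dimensional algebras and related topics}, Kluwer, 1994, 1--26.

\bibitem{Buchweitz} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{CKL} A. Chan, S. Koenig and Y. Liu, Simple-minded systems, configurations and mutations for representation-finite self-injective algebras, \emph{J. Pure Appl. Algebra} 219 (2015), 1940--1961.

\bibitem{ChenXing} P. Chen and B. Xing, Stable equivalence of quadratic monomial algebras, arXiv:2611.05889.

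\bibitem{Fushimi} R. Fushimi, Cluster Morita theorem for negative cluster categories, arXiv:2609.10396.

\bibitem{HuXi17} W. Hu and C. C. Xi, Milnor squares of algebras, I: derived equivalences, arXiv:1704.04914.

\bibitem{HuXi18} W. Hu and C. C. Xi, Derived equivalences and stable equivalences of Morita type, II, \emph{Rev. Mat. Iberoam.} 34 (2018), 59--110.

\bibitem{Kassel} C. Kassel, Cyclic homology, comodules, and mixed complexes, \emph{J. Algebra} 107 (1987), 195--216.

\bibitem{KL} S. Koenig and Y. Liu, Simple-minded systems in stable module categories, \emph{Q. J. Math.} 63 (2012), 653--674. Numbering as in arXiv:1009.1427.

\bibitem{Laudal} O. A. Laudal, Noncommutative deformations of modules, \emph{Homology Homotopy Appl.} 4 (2002), 357--396.

\bibitem{LiXi} X. Li and C. C. Xi, Stable equivalences and homological dimensions, arXiv:2511.19051.

\bibitem{Linckelmann} M. Linckelmann, Stable equivalences of Morita type for self-injective algebras and $p$-groups, \emph{Math. Z.} 223 (1996), 87--100.

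\bibitem{Liu} Y. Liu, Summands of stable equivalences of Morita type, \emph{Comm. Algebra} 36 (2008), 3778--3782.

\bibitem{LZZ} Y. Liu, G. Zhou and A. Zimmermann, Higman ideal, stable Hochschild homology and Auslander--Reiten conjecture, \emph{Math. Z.} 270 (2012), 759--781.

\bibitem{MV80} R. Mart\'inez-Villa, Algebras stably equivalent to $l$-hereditary, in: \emph{Representation theory II}, Lecture Notes in Math. 832, Springer, 1980, 396--431.

\bibitem{MV85} R. Mart\'inez-Villa, The stable equivalence for algebras of finite representation type, \emph{Comm. Algebra} 13 (1985), 991--1018.

\bibitem{MV90} R. Mart\'inez-Villa, Properties that are left invariant under stable equivalence, \emph{Comm. Algebra} 18 (1990), 4141--4169.

\bibitem{Pogorzaly} Z. Pogorza\l y, Algebras stably equivalent to selfinjective special biserial algebras, \emph{Comm. Algebra} 22 (1994), 1127--1160.

\bibitem{Rickard89a} J. Rickard, Morita theory for derived categories, \emph{J. London Math. Soc.} 39 (1989), 436--456.

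\bibitem{Rickard89b} J. Rickard, Derived categories and stable equivalence, \emph{J. Pure Appl. Algebra} 61 (1989), 303--317.

\bibitem{Rickard98} J. Rickard, Some recent advances in modular representation theory, in: \emph{Algebras and modules I}, CMS Conf. Proc. 23, Amer. Math. Soc., 1998, 157--178.

\bibitem{RZ} R. Rouquier and A. Zimmermann, Picard groups for derived module categories, \emph{Proc. London Math. Soc.} 87 (2003), 197--225.

\bibitem{Shamash} J. Shamash, The Poincar\'e series of a local ring, \emph{J. Algebra} 12 (1969), 453--470.

\bibitem{Xi08} C. C. Xi, Stable equivalences of adjoint type, \emph{Forum Math.} 20 (2008), 81--97.

\end{thebibliography}}

\end{document}
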